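\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{S^{\mathbb{C}}}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Quaternion-K\"ahler metrics and $1$-jet bundles]
{Quaternion-K\"ahler metrics near maximal fixed point sets via $1$-jet bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bor\'owka's classification of quaternion-K\"ahler
metrics with a rotating circle action near a fixed submanifold $S$ of half
dimension. Such metrics correspond to real-analytic K\"ahler metrics on $S$
together with a Hermitian line bundle $L$ whose curvature is a non-zero multiple
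of the K\"ahler form. We show that the twistor space is glued from two copies of
an open subset of the jet bundle $J^1L$, by the analytic continuation of the
antipodal map. Existence then follows by differentiating one equation, and
uniqueness by averaging a contact form over the circle. The proof starts from
the general twistor correspondence and does not use the classification of
quaternionic manifolds with a circle action.
\end{abstract}

\maketitle

\section{Introduction}

B.~Feix \cite{Feix} and D.~Kaledin \cite{Kal} proved that a hyperk\"ahler metric
with a rotating circle action is determined, near a fixed submanifold $S$ of
half dimension, by the K\"ahler metric of $S$, and that every real-analytic
K\"ahler metric occurs. A.~Bor\'owka \cite[Theorems 1--3]{Bor} found the
corresponding theorem for non-zero scalar curvature. It says that, for each real
$\nu\neq0$, restriction to $S$ is a bijection between the isomorphism classes of
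\begin{itemize}
\item germs along $S$ of quaternion-K\"ahler $4n$-manifolds of reduced scalar
curvature $\nu$ with an effective isometric $S^1$-action, where $S$ is a
$2n$-dimensional component of the fixed point set without triholomorphic points;
\item connected real-analytic K\"ahler manifolds $(S,\omega)$ of complex
dimension $n$, with a Hermitian line bundle $L$ carrying a unitary connection of
curvature $-i\nu\omega$.
\end{itemize}
Moreover, the inverse is the quaternionic Feix--Kaledin construction of
Bor\'owka and D.~Calderbank \cite{BC}, applied to local square roots of $L$.

The proof in \cite{Bor} has two layers. The first is the construction and
classification of quaternionic manifolds with a circle action
\cite[Theorems 3 and 4]{BC}, which uses c-projective structures, their Cartan
connections and blow-downs. The second decides which of these manifolds are
quaternion-K\"ahler. It uses the moment map, the associated divisor, Legendrian
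foliations of the two halves of the twistor space, and results from
\cite{Bat,AM}. A further gluing argument handles bundles $L$ with no square root.

Here we prove the whole theorem without either layer, by working with the
contact structure from the start. The jet bundle $J^1L$ has the canonical
contact form $du-p\,dz$, and its conjugate has the form $dv-q\,dw$. If $\eta$ is
a potential for $\nu\omega$, we glue the two by
\begin{equation}\label{glue}
uv=-e^{\eta(z,w)},\qquad p=u\,\eta_z(z,w),\qquad q=v\,\eta_w(z,w).
\end{equation}
The logarithmic derivative of the first equation shows that the contact
structures match, and this gives existence. Conversely, the twistor space of any
manifold as above has a local contact form of weight one for the circle. Such a
form is automatically $du-p\,dz$, so each half of the twistor space is locally
$J^1L$. The twistor lines over $S$ fill out a set of uniqueness for holomorphic
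maps, so nothing else remains to be determined. Both arguments are global along
$S$.

Several ingredients come from earlier work. Gluing a twistor space from two
halves over the complexification of $S$, with $\eta_z$ as coordinates, is Feix's
idea \cite{Feix}. We make the result Hausdorff in the same way as \cite{BC},
where the converse also starts by linearizing the action. A local contact form
in Feix's coordinates appears in \cite[Section 4]{Bor}. The bundle $J^1L$ is the
standard model for a neighbourhood of a Legendrian submanifold, see \cite{Mer}.
In physics, twistor spaces are commonly patched by generating functions
\cite{APSV}, and S.~Kuzenko, U.~Lindstr\"om and R.~von Unge \cite{KLU} gave a
superspace construction of quaternion-K\"ahler metrics from K\"ahler potentials
in which the expression $u\eta_z$ already occurs. The facts in
Section~\ref{nec} are known \cite{Bat,AM,BC,Has}, and we include their short
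proofs. Our contribution is the identification of the two halves with $J^1L$ and
the resulting direct proofs of existence and uniqueness.

Section~\ref{pre} states the background that we use. Section~\ref{nec} describes
the data induced on $S$. Section~\ref{con} proves existence and
Section~\ref{uni} proves uniqueness. In Section~\ref{app} we check that our
twistor space is the quaternionic Feix--Kaledin one, and treat compact $S$.

\section{Preliminaries}\label{pre}

\subsection{Twistor theory for quaternion-K\"ahler manifolds}
A \emph{quaternion-K\"ahler manifold} is a connected Riemannian $4n$-manifold
$(M,g)$ with a parallel subbundle $Q\subset\mathfrak{so}(TM)$ that is locally
spanned by anticommuting almost complex structures $I,J,IJ$. For $n=1$ one also
requires that $g$ is Einstein and that the Weyl tensor vanishes on $Q$. We add
the prefix \emph{pseudo} when $g$ may have any signature. The metric is always
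Einstein, and $\nu=\mathrm{scal}/(4n(n+2))$ is its \emph{reduced scalar
curvature}. As in \cite{Bor}, the hyperk\"ahler case $\nu=0$ is excluded. In any
signature the curvature of $Q$ is
\begin{equation}\label{curv}
R^Q(X,Y)J=\nu\,g(IJX,Y)\,I-\nu\,g(IX,Y)\,IJ,
\end{equation}
see \cite[Chapter 14]{Besse} and \cite{AM}.

Let $Z$ be a complex $(2n+1)$-manifold with a holomorphic contact distribution
$D$ and a fixed-point-free antiholomorphic involution $\tau$ preserving $D$. A
\emph{real line} in $(Z,D,\tau)$ is a $\tau$-invariant smooth rational curve
which is transverse to $D$ and has normal bundle $\mathcal O(1)^{2n}$. The
twistor correspondence consists of the following two statements.
\begin{itemize}
\item[(T1)] (S.~Salamon \cite{Sal}.) The \emph{twistor space} of $M$ is
$Z=\{I\in Q:I^2=-1\}$. The Levi-Civita connection splits
$T_IZ=D_I\oplus I^\perp$, where $D_I\cong T_xM$ and $I^\perp\subset Q_x$. Left
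multiplication by $I$ on both summands is an integrable complex structure. With
$\tau(I)=-I$, the triple $(Z,D,\tau)$ is as above, and the fibres of $Z\to M$
are real lines.
\item[(T2)] (C.~LeBrun \cite[Theorem 1.3]{LeB}; for $n=1$ see \cite{Ward,Hit}.)
The real lines of any triple $(Z,D,\tau)$ form a $4n$-manifold. Each component
has a natural pseudo quaternion-K\"ahler structure. Its metric is determined up
to a non-zero real factor, which we fix by prescribing $\nu$. Its twistor space
is $\{(\ell,\zeta):\zeta\in\ell\}$, and $(\ell,\zeta)\mapsto\zeta$ is a local
isomorphism of triples. If $Z$ is the twistor space of $M$, then the fibres form
an open set of real lines, on which one recovers the structure of $M$.
\end{itemize}

We also use two standard facts about a closed submanifold $A$ of a manifold.
Locally defined maps whose germs agree along $A$ patch to a map on a
neighbourhood of $A$. A map which embeds $A$ and is a local diffeomorphism along
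$A$ is an open embedding near $A$.

\subsection{Line bundles and their jets}
\begin{defn}
A \emph{$\nu$-polarized K\"ahler manifold} $(S,L)$ is a connected real-analytic
K\"ahler manifold $S$ of complex dimension $n$, with K\"ahler form
$\omega=g(I\cdot,\cdot)$, together with a Hermitian line bundle $L$ and a
unitary connection $\nabla$ of curvature $-i\nu\omega$.
\end{defn}
We give $L$ the holomorphic structure $\nabla^{0,1}$. Let $z=(z_1,\dots,z_n)$ be
holomorphic coordinates, let $s$ be a holomorphic frame, and write
$|s|^2=e^{-\eta(z,\bar z)}$. Then
\[
\nabla s=-\partial\eta\otimes s,\qquad i\partial\bar\partial\eta=\nu\omega .
\]
So $\eta$ is real-analytic and the matrix $\eta_{z\bar z}$ is invertible.

Let $J^1L$ be the bundle of $1$-jets of holomorphic sections. The jet of $fs$ at
$z$ has coordinates $(z,u,p)=(z,f(z),f_z(z))$. The canonical contact
distribution of $J^1L$ is the kernel of $du-p\,dz$, where $p\,dz=\sum p_k\,dz_k$.
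Sending $a\in L$ to the jet with value $a$ and zero covariant derivative defines
a real-analytic embedding
\[
j\colon L\to J^1L,\qquad j(z,u)=\bigl(z,\,u,\,u\,\eta_z(z,\bar z)\bigr).
\]
The kernel of $j^*(du-p\,dz)=du-u\,\partial\eta$ is the horizontal distribution
of $\nabla$.

\begin{lemma}\label{identity}
The germ of a holomorphic map at a point of $j(L)$ is determined by its
restriction to $j(L)$.
\end{lemma}
\begin{proof}
Modulo $dz$ and $du$ we have $j^*dp=u\,\eta_{z\bar z}\,d\bar z$. Hence the
pull-backs of $dz_k$, $du$, $dp_k$ are linearly independent over $\C$ on the
dense set $u\neq0$. So if a holomorphic function vanishes on $j(L)$, then so do
its first partial derivatives, and by induction all of its derivatives.
\end{proof}

\section{The structure induced on the fixed point set}\label{nec}

Let $S^1$ act on a pseudo quaternion-K\"ahler manifold $M$, preserving $g$ and
$Q$. In the Riemannian case $Q$ is preserved automatically: it is a simple ideal
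of the holonomy algebra if $n>1$, and is determined by $g$ and an orientation if
$n=1$. After dividing by a finite kernel, we assume that the action is
effective.

\begin{defn}
A fixed point $x$ is \emph{triholomorphic} if $S^1$ acts trivially on $Q_x$. A
\emph{maximal fixed set} is a $2n$-dimensional component of the fixed point set
which has no triholomorphic points.
\end{defn}

\begin{lemma}\label{weights}
Let $x$ be a fixed point which is not triholomorphic, and let $T\subset T_xM$ be
the fixed subspace. Then $\dim T\leq2n$. If equality holds, there is a unique
$I\in Z_x$ with the following properties: $IT=T$; for each unit $J\in I^\perp$
there is an orthogonal splitting $T_xM=T\oplus JT$; and $e^{it}$ acts on $JT$
and on $I^\perp$ as multiplication by $e^{tI}$.
\end{lemma}
\begin{proof}
The generator $A$ of the action on $T_xM$ is skew and normalizes $Q_x$. So it is
uniquely of the form $A=A_0+\frac k2I$, where $A_0$ commutes with $Q_x$,
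$I\in Z_x$ and $k>0$. Then
\[
AI=IA,\qquad AJ-JA=kIJ .
\]
Thus $T=\ker A$ and $JT$ are $I$-invariant, and $A=kI$ on $JT$. It follows that
$JT\cap T=0$, and that $JT$ lies in the image of $A$, which is orthogonal to
$T$. If $\dim T=2n$, then $e^{it}$ acts on $T_xM=T\oplus JT$ as
$1\oplus e^{ktI}$. An isometry of $M$ is determined by its $1$-jet at $x$, so
effectiveness gives $k=1$.
\end{proof}

\begin{thm}\label{necessary}
Let $S$ be a maximal fixed set in a quaternion-K\"ahler manifold of reduced
scalar curvature $\nu$. Give $L=I^\perp\subset Q|_S$ the complex structure
$J\mapsto IJ$, and the metric and connection of $Q$. Then $(S,g|_S,I)$ and $L$
form a $\nu$-polarized K\"ahler manifold.
\end{thm}
\begin{proof}
Parallel transport along a curve in $S$ commutes with the action, so it
preserves $TS$, $I$ and $L$. Hence $S$ is totally geodesic and K\"ahler, and by
\eqref{curv} the curvature of $L$ is $-i\nu\omega$. An Einstein metric is
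real-analytic in normal coordinates \cite{DK}, and $S$ is a linear subspace in
normal coordinates centred on it. So $g|_S$ is real-analytic.
\end{proof}

Put $\Sigma=Z|_S$, and let $S_\pm\subset\Sigma$ be the images of the sections
$\pm I$. Since $I$ is parallel, $S_+$ is horizontal, and so it is a complex
submanifold isomorphic to $(S,I)$. The stereographic projection
$tI+b\mapsto b/(1+t)$, where $b\in I^\perp$, identifies $\Sigma\setminus S_-$
with $L$. It commutes with parallel transport. By (T1) and Lemma~\ref{weights},
this identification has the following properties:
\begin{itemize}
\item[(i)] it is holomorphic on each fibre and on the zero section $S_+$;
\item[(ii)] the circle acts on $L$ by scalar multiplication;
\item[(iii)] $\tau(a)=-a/|a|^2$ for $a\neq0$;
\item[(iv)] $D\cap T\Sigma$ is the horizontal distribution of $\nabla$.
\end{itemize}

\begin{remark}\label{read}
Properties (i)--(iv) characterize the induced data. Indeed, (i) and (ii)
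determine the complex manifold $S$ and the line bundle $L$, because an
automorphism of $\C$ fixing $0$ is linear. Then (iii) gives the norm, (iv) gives
$\nabla$, and the curvature of $\nabla$ gives $\nu g|_S$. Except for the proof
of analyticity, this section is valid in any signature. By Lemma~\ref{weights},
$g$ is positive definite as soon as $g|_S$ is.
\end{remark}

\section{Construction of the twistor space}\label{con}

\subsection{The gluing}
Let $(S,L)$ be a $\nu$-polarized K\"ahler manifold. Its Hermitian product is
real-analytic. So it extends to a non-degenerate pairing $\langle a,b\rangle$ of
$a\in L_x$ with $b\in L_y$, for $(x,y)$ in a symmetric neighbourhood $\Sc$ of
the diagonal of $S\times\overline S$. This pairing is holomorphic on
$L\times\overline L$ and satisfies
$\langle b,a\rangle=\overline{\langle a,b\rangle}$. If $(z,u)$ are the
coordinates of $a$, and $(w,v)$ are the conjugates of the coordinates of $b$,
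then $\langle a,b\rangle=uv\,e^{-\eta(z,w)}$. Consider the hypersurface
\[
W=\{(a,b):\langle a,b\rangle=-1\}\subset L\times\overline L ,
\]
which is a principal $\C^\times$-bundle over $\Sc$. Define
$\phi\colon W\to J^1L$ by letting $\phi(a,b)$ be the $1$-jet at $x$ of the local
section $\sigma$ with $\langle\sigma,b\rangle=-1$. Then the coordinates
$(z,u,p)$ of $\phi(a,b)$ and the conjugate coordinates $(w,v,q)$ of $\phi(b,a)$
are related by \eqref{glue}.

The map $\phi$ is $\C^\times$-equivariant and covers the map
$\Sc\to\mathbb P(J^1L)$ given by $(z,w)\mapsto(z,\eta_z(z,w))$. The latter
embeds the diagonal and is a local biholomorphism along it, since $\eta_{zw}$ is
invertible there. The function $|a||b|$ on $W$ descends to $\Sc$ and equals $1$
on the diagonal. So we can shrink $\Sc$ until $\phi$ is an open embedding and
$|a||b|>1/4$ on $W$.

Let $B\subset J^1L$ be the set of jets whose value has norm less than $1/2$. Put
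$Z_+=\phi(W)\cup B$, and let $Z_-$ be a copy of $Z_+$ with the opposite complex
structure. We define
\[
Z(S,L)=(Z_+\sqcup Z_-)/\!\sim,\qquad
Z_+\ni\phi(a,b)\sim\phi(b,a)\in Z_- .
\]
This complex manifold is Hausdorff: two points that do not lie in a common half
lie in the two copies of $B$, and these are disjoint because $|a||b|>1/4$.

Exchanging the two copies is an antiholomorphic involution $\tau$. It has no
fixed points, since on the overlap it is $(a,b)\mapsto(b,a)$ and
$\langle a,a\rangle\neq-1$. Scalar multiplication by $S^1$ on $J^1L$, applied to
both copies, is a holomorphic action on $Z(S,L)$ commuting with $\tau$.

\subsection{The contact distribution and the real lines}
\begin{lemma}\label{lines}
The canonical contact distributions of $Z_\pm$ glue to a distribution $D$,
invariant under $\tau$ and $S^1$. For each $x\in S$, the two copies of $j(L_x)$
form a real line $\ell_x$. The map $j$ from $L$ to $\Sigma=\bigcup_x\ell_x$,
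with values in $Z_+$, has properties \textup{(i)--(iv)}.
\end{lemma}
\begin{proof}
By \eqref{glue},
\[
\frac{du-p\,dz}{u}+\frac{dv-q\,dw}{v}=d\log(uv)-d\eta=0 .
\]
So the distributions agree, and their invariance is clear.

For $a\neq0$ we have $j(a)=\phi(a,-a/|a|^2)$. Hence the two copies of $j(L_x)$
are glued by $a\mapsto-a/|a|^2$ into a $\tau$-invariant rational curve. This
gives (iii), while (i), (ii) and (iv) follow from the formula for $j$. The curve
is transverse to $D$, because the two contact forms restrict to $du$ and $dv$.

To find the normal bundle, choose coordinates centred at $x$ and a frame $s$
such that $\eta=\pm\sum z_kw_k$ up to terms of order at least three. Then
$\ell_x$ is given by $z=p=0$ in $Z_+$ and by $w=q=0$ in $Z_-$. Along $\ell_x$,
equations \eqref{glue} give $uv=-1$, $dp=\pm u\,dw$ and $dq=\pm v\,dz$. Thus
\[
(dw,dq)=\pm u^{-1}(dp,-dz),
\]
which is the transition rule of $\mathcal O(1)^{2n}$.
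\end{proof}

\begin{thm}\label{existence}
Every $\nu$-polarized K\"ahler manifold $(S,L)$ is induced on a maximal fixed
set of an isometric $S^1$-action on a quaternion-K\"ahler manifold $M$ of
reduced scalar curvature $\nu$. One can take the twistor space of $M$ to be a
neighbourhood of $\Sigma$ in $Z(S,L)$.
\end{thm}
\begin{proof}
Let $M$ be the component of the manifold of real lines of $Z(S,L)$ that contains
the lines $\ell_x$. By (T2) it is pseudo quaternion-K\"ahler with reduced scalar
curvature $\nu$, and $S^1$ preserves this structure. The lines $\ell_x$ are the
fibres of the submanifold $\Sigma$, so $x\mapsto\ell_x$ is an injective
immersion $S\to M$. The circle rotates each $\ell_x$ with weight one. So the
action is effective, and the $\ell_x$ are fixed points which are not
triholomorphic. By the dimension bound of Lemma~\ref{weights}, $S$ is open in
the fixed point set.

Replace $M$ by a small connected invariant neighbourhood of $S$. Then $S$ is a
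maximal fixed set, and $(\ell,\zeta)\mapsto\zeta$ embeds the twistor space of
$M$ as a neighbourhood of $\Sigma$. By Lemma~\ref{lines} and Remark~\ref{read},
the data induced on $S$ are the given ones and $g$ is positive definite.
\end{proof}

\section{Uniqueness near the submanifold}\label{uni}

Let $S$ be a maximal fixed set in any quaternion-K\"ahler manifold $M$, with
twistor space $Z$. We regard $L$ as the subset $\Sigma\setminus S_-$ of $Z$, as
in Section~\ref{nec}.

\begin{lemma}\label{normal}
Near each point of $L$, the map $j\colon L\to J^1L$ extends to a local
biholomorphism from $Z$ to $J^1L$ which takes $D$ to the canonical contact
distribution.
\end{lemma}
\begin{proof}
Fix $o\in S_+$. By Lemma~\ref{weights}, the circle acts on $T_oZ$ with weight
$0$ on $T_oS_+$ and with weight $1$ on a complement. In particular it has weight
$1$ on $T_oZ/D_o$. Averaging a holomorphic chart at $o$ over the circle gives
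coordinates $(z,y)$, on a product of balls $U\times V\subset\C^n\times\C^{n+1}$,
in which $\lambda\in S^1$ acts by $(z,\lambda y)$ and $S_+=\{y=0\}$.

Take a holomorphic $1$-form $\theta$ with kernel $D$ near $o$, and replace it by
the average of $\lambda^{-1}\lambda^*\theta$. This does not change its value at
$o$. So, on a smaller chart, it still has kernel $D$, and now
$\lambda^*\theta=\lambda\theta$. Its Taylor series in $y$ therefore contains
only terms $f(z)\,dy_\alpha$ and $f(z)\,y_\alpha\,dz_k$. Since
$f\,dy_\alpha=d(fy_\alpha)-y_\alpha\,df$, we obtain
\[
\theta=du-p\,dz,
\]
where $u,p_1,\dots,p_n$ are holomorphic and linear in $y$. The contact condition
$\theta\wedge(d\theta)^n\neq0$ says that $(z,u,p)$ are local coordinates.

Let $\xi$ be the real vector field generating the action, and let $\Phi_t$ be
the local flow of $i\xi$. This flow is holomorphic, and it preserves $D$ because
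$\mathcal L_{i\xi}=i\mathcal L_\xi$ on holomorphic forms. It equals
$(z,y)\mapsto(z,e^{-t}y)$ in the chart and $a\mapsto e^{-t}a$ on $L$. So the
open set of points that flow into the chart contains $L|_U$. On this set we
extend $(z,u,p)$ as $(z,e^tu,e^tp)\circ\Phi_t$, which is independent of $t$ for
large $t$. The extended functions are still local coordinates with
$D=\ker(du-p\,dz)$.

On each fibre of $L|_U$ the functions $z,u,p$ are holomorphic and homogeneous of
degrees $0,1,1$. So $z$ is the base coordinate and $u,p$ are linear. The fibres
are transverse to $D$, so $u$ is the fibre coordinate of a smooth frame $s$ of
$L$. By (iv), $\nabla s=-(p/u)\,dz\otimes s$. This has type $(1,0)$, so $s$ is
holomorphic and $p=u\eta_z$ on $L$. Hence $(z,u,p)$, read as the jet coordinates
defined by $z$ and $s$, is the required extension of $j$.
\end{proof}

\begin{thm}\label{uniqueness}
Let $S\subset M$ and $S'\subset M'$ be maximal fixed sets in quaternion-K\"ahler
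manifolds. Every isomorphism $(S,L)\to(S',L')$ of the induced polarized K\"ahler
manifolds comes from an $S^1$-equivariant isometry, preserving $Q$, between
neighbourhoods of $S$ and $S'$. In particular, near $\Sigma$ the twistor space
of $M$ is $Z(S,L)$.
\end{thm}
\begin{proof}
The induced data determine $\nu$, so $\nu=\nu'$. The isomorphism gives a
diffeomorphism $f\colon\Sigma\to\Sigma'$ commuting with $\tau$ and $S^1$. Apply
Lemma~\ref{normal} to $M$ and to $M'$. It shows that near each point of $L$ the
map $f$ extends to a local contact biholomorphism from $Z$ to $Z'$. By
Lemma~\ref{identity}, the germ of a holomorphic extension is unique. Conjugating
by $\tau$ gives both statements at the points of $S_-$ as well.

The local extensions therefore patch to an open contact embedding
$F\colon Z|_N\to Z'$, where $N$ is a connected invariant neighbourhood of $S$.
The maps $\tau F\tau$ and $\lambda^{-1}F\lambda$, for $\lambda\in S^1$, are also
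holomorphic extensions of $f$, so they equal $F$. Thus $F$ takes the fibres over
$N$ to real lines of $Z'$. By (T2), after shrinking $N$ these lines are fibres
of $Z'$, and the resulting equivariant map $N\to M'$ is an isometry onto its
image which preserves $Q$ and has twistor lift $F$. For the last assertion, take
$M'$ from Theorem~\ref{existence}.
\end{proof}

Theorems \ref{necessary}, \ref{existence} and \ref{uniqueness} show that the
restriction map of the introduction is well defined, surjective and injective.

\section{Applications and an example}\label{app}

\subsection{Comparison with the quaternionic Feix--Kaledin construction}
It remains to identify $Z(S,L)$ with the space used in \cite{Bor}. For this we
need only the definition of that space (\cite{BC}, \cite[Section 2.3]{Bor}).

The input is the K\"ahler manifold $S$ and a holomorphic line bundle $E$ with a
compatible connection whose curvature has type $(1,1)$. In \cite{Bor} this
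bundle is written $\mathcal L\otimes\mathcal O(1)$. Pull back $E$ to $\Sc$ from
the first factor and $\overline E$ from the second, and complexify the
connections. On a leaf $z=\mathrm{const}$, an \emph{affine section} of
$\overline E$ is the product of a parallel section with a function that is
affine for the Levi-Civita connection. These sections form a bundle $\Aff$ of
rank $n+1$ over $S$. Evaluation maps the line bundle $\overline E^*\otimes E$
over $\Sc$ to $\mathcal V=\Aff^*\otimes E$, and symmetrically it maps the dual
line bundle to $\overline{\mathcal V}$. One adds small neighbourhoods of the
zero sections to the two images, and glues the image of each $t\neq0$ to that of
$t^{-1}$. The circle acts by scaling $t$, and the real structure is induced by
$(z,w,t)\mapsto(\bar w,\bar z,-1/\bar t)$.

\begin{prop}\label{qfk}
Let $(S,L)$ be $\nu$-polarized. Over any open set on which $L$ has a square root
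$E$, the construction applied to $E$ with its induced connection gives $Z(S,L)$
near $\Sigma$, with the same real structure and circle action.
\end{prop}
\begin{proof}
Let $r$ be a frame of $E$ with $r^2=s$. Along a leaf $z=\mathrm{const}$ the
section $e^{\eta/2}\bar r$ is parallel. The Christoffel symbols of the leaf are
given by $\eta_{z_lw_iw_j}=\sum_k\Gamma_{ij}^k\,\eta_{z_lw_k}$, which says that
the functions $\eta_{z_l}$ are affine. So
$e^{\eta/2}\bar r\cdot(1,\eta_{z_1},\dots,\eta_{z_n})$ is a frame of $\Aff$. Use
the resulting frame of $\mathcal V$, and the negative of its conjugate for
$\overline{\mathcal V}$. Then $t\,\bar r^*\otimes r$ and its inverse are
evaluated to the points $(z,u,p)$ and $(w,v,q)$ with
\[
u=te^{\eta/2},\quad p=u\eta_z,\qquad v=-t^{-1}e^{\eta/2},\quad q=v\eta_w .
\]
Eliminating $t$ gives \eqref{glue}. The real structure exchanges $(z,u,p)$ with
$(\bar w,\bar v,\bar q)$, and the circle scales $(u,p)$. Finally,
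$t\mapsto te^{\eta/2}$ is the isomorphism $\overline E^*\otimes E\cong L$
defined by the extended Hermitian product. So the identification
$\mathcal V\cong J^1L$ is independent of $z$ and $r$ on the image of the
evaluation map, and by linearity everywhere.
\end{proof}

Together with Theorems \ref{necessary}--\ref{uniqueness}, this proves
Theorems 1--3 of \cite{Bor}. If $E$ has curvature $-ic\omega$, then $\nu=2c$,
which is the value called the scalar curvature there.

\subsection{Compact fixed point sets}
In $Z(S,L)$ the circle, and the local $\C^\times$-action that it generates, fix
exactly the two zero sections $S_\pm$. These are Legendrian, and the contact
line bundle $TZ/D$ restricts to $L$ on $S_+$, as it does for any $1$-jet bundle.
So Theorem~\ref{existence} contains the existence part of
\cite[Theorem 4]{Bor}. The uniqueness part follows, as in \cite{Bor}, from the
uniqueness of the connection.

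\begin{thm}
If a maximal fixed set $S\subset M$ is compact, then the K\"ahler structure of
$S$ and the holomorphic line bundle $(TZ/D)|_{S_+}$ determine $M$ with its
action near $S$, and $(Z,D,\tau)$ near $\Sigma$.
\end{thm}
\begin{proof}
By Theorem~\ref{uniqueness} this line bundle is $L$. The equation
$2\pi c_1(L)=\nu[\omega]$ determines $\nu$. Two Hermitian metrics on $L$ with
the same Chern curvature differ by a factor $e^h$ with $h$ pluriharmonic, hence
constant. So $(S,L)$ is determined up to isomorphism, and
Theorem~\ref{uniqueness} applies.
\end{proof}

\begin{example}
Let $S=\mathbb{CP}^n$ and $L=\mathcal O(1)$, so that $e^{\eta}=1+\sum z_kw_k$.
Then $W$ is given by $1+\sum z_kw_k+uv=0$. This is the incidence relation
between points and hyperplanes of $\mathbb{CP}^{n+1}$, and \eqref{glue} is the
classical Legendre transformation. So $Z(S,L)$ agrees near $\Sigma$ with the
flag manifold of incident pairs, which is the twistor space of $Gr_2(\C^{n+2})$.
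\end{example}

\end{document}
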